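\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\title[Sign-changing solutions to the PME in a tube]{Long-time behaviour of sign-changing solutions to the Porous Medium equation in a tube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D\subset\RR^N$ be a smooth bounded domain and $m>1$. We describe the long-time behaviour of solutions to
\[
\partial_tu=\Delta(|u|^{m-1}u)\quad\text{in }D\times\RR,\quad t>0,
\]
with zero boundary values and bounded, compactly supported data of \emph{arbitrary sign}. It is governed by two explicit integrals of the datum, unless both vanish. A solution becomes nonnegative and nontrivial in finite time \emph{if and only if} both integrals are positive, and then it converges in relative error to the Friendly Giant. If they have opposite signs, the interface between the two phases flattens onto a single cross-section, and the renormalized solution converges to a stationary \emph{kink}. Each front converges to the traveling wave when the corresponding integral is not zero, and is slower by a fixed amount otherwise. Above a threshold, the speed of a front can only take finitely many values, given by the Dirichlet eigenvalues of $D$.
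\end{abstract}

\section{Introduction}
Let $D\subset\RR^N$ be a bounded domain with smooth boundary, and write $x=(z,y)$ for the points of the \emph{tube} $\Omega=D\times\RR$. For $m>1$ we consider the Porous Medium equation (PME)
\begin{equation}\label{eq:PME}
\begin{cases}
\partial_tu=\Delta u^m &\text{ in }\Omega\times(0,\infty),\\
u=0 &\text{ in }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{ in }\Omega.
\end{cases}
\end{equation}
Throughout the paper the powers $m$ and $1/m$ are signed: $s^m:=|s|^{m-1}s$, and $s^{1/m}$ is the inverse function. Our only hypothesis on the datum is
\begin{equation}\label{eq:data}
u_0\in L^\infty(\Omega),\qquad u_0\text{ has bounded support}.
\end{equation}

When $u_0\ge0$ there is a single asymptotic pattern. In logarithmic time, two traveling waves leave towards the ends of the tube, and the Friendly Giant of the cross-section fills the space between them \cite{V07,GG,AGQ}. Without a sign condition much more could happen. The two phases compete, the cross-section carries infinitely many nodal profiles, and a solution can no longer be pushed up by small positive barriers. We show that the signs of two integrals of $u_0$ nevertheless determine the pattern. We first fix the notation and review what is known.

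\subsection*{The transformed problem.}
Set $\alpha:=1/(m-1)$ and
\[
v(x,\tau):=t^{\alpha}u(x,t),\qquad \tau:=\ln t .
\]
Then $v$ is defined for all $\tau\in\RR$ and solves
\begin{equation}\label{eq:v}
\partial_\tau v=\Delta v^m+\alpha v\quad\text{in }\Omega,\qquad v=0\quad\text{in }\partial\Omega .
\end{equation}
The position of its right front is
\[
\Gamma(\tau):=\sup\{y:\ v(z,y,\tau)\neq0\text{ for some }z\in D\}.
\]
By \cite{AP}, the problem $-\Delta\Phi^m=\alpha\Phi$ in $D$, $\Phi=0$ in $\partial D$, has exactly one nontrivial nonnegative solution. The function $P:=\Phi^m$ belongs to $C^2(\overline D)$ and is comparable to the distance to $\partial D$. The solution $t^{-\alpha}\Phi(z)$ of the PME is the \emph{Friendly Giant}.

Let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta$ in $D$, with orthonormal eigenfunctions $\psi_j$ and $\psi_1>0$. We put
\[
\kappa_j:=\sqrt{\lambda_j},\qquad c_j:=\frac{\alpha}{\kappa_j},\qquad c_*:=c_1 .
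\]
The functions $\psi_j(z)e^{\pm\kappa_jy}$ are harmonic and vanish in $\partial\Omega$. Hence the \emph{moments}
\begin{equation}\label{eq:moments}
M_\pm:=\int_\Omega u_0\,\psi_1e^{\pm\kappa_1y}\,dx,\qquad M_j:=\int_\Omega u_0\,\psi_je^{\kappa_jy}\,dx
\end{equation}
are conserved by \eqref{eq:PME}. Note that $M_1=M_+$.

\subsection*{The work of V\'azquez and of Gilding and Goncerzewicz.}
V\'azquez \cite{V07} constructed the traveling wave. Gilding and Goncerzewicz \cite{GG} used the conservation of $M_+$ to compute its speed and to prove that it attracts nonnegative solutions. We call a datum \emph{admissible} if it is nonnegative and nontrivial, has bounded support, vanishes in $\partial\Omega$, and its $m$-th power is in $C^1(\overline\Omega)$. We use the following part of their results.

\begin{thm}[{\cite[Theorems 3.1 and 5.4]{V07}, \cite[Section 4]{GG}; see also \cite[Theorems 1.2 and 1.3]{AGQ}}]\label{thm:known}
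There is a continuous function $\varphi=\varphi(z,\xi)\geq0$, nonincreasing in $\xi$, such that $\varphi(z,y-c_*\tau)$ solves \eqref{eq:v} and
\[
\lim_{\xi\to-\infty}\varphi(z,\xi)=\Phi(z),\qquad \sup\{\xi:\varphi(\cdot,\xi)\not\equiv0\}=0 .
\]
If $u_0$ is admissible, then $v(\cdot,\tau)\to\Phi$ locally uniformly, and there is $\ell\in\RR$ such that, for every $R>0$,
\[
\lim_{\tau\to+\infty}\ \sup_{z\in D,\ y\ge c_*\tau-R}|v(z,y,\tau)-\varphi(z,y-c_*\tau-\ell)|=0,\qquad
\limsup_{\tau\to+\infty}\,(\Gamma(\tau)-c_*\tau)\le\ell .
\]
\end{thm}

Passing to the limit in the conservation law for $M_+$, written in the moving frame, gives $\ell=\ell(M_+)$, where
\[
\ell(M):=\frac1{\kappa_1}\ln\frac{M}{\int_\Omega\varphi\,\psi_1e^{\kappa_1\xi}\,dz\,d\xi},\qquad M>0.
\]

\subsection*{The work of Audrito, G\'arriz and Quir\'os.}
Uniform convergence says little near $\partial\Omega$, where both $v$ and $\Phi$ vanish. In \cite{AGQ} it is proved, again for nonnegative data, that $v/\Phi\to1$ uniformly in $D\times\{|y|\le c\tau\}$ for each $c<c_*$. That paper also bounds the free boundary uniformly in $z$. It is the starting point of the present one.

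\subsection*{Previous work on sign-changing solutions.}
In the whole space, Kamin and V\'azquez \cite{KV} showed that a solution with nonzero mass approaches a Barenblatt profile. On the line they also proved that such a solution, if compactly supported, eventually has one sign, and they treated the dipole case. When the mass and the first moment both vanish, an anomalous exponent appears \cite{BHV}. In bounded domains, Brasco and Volzone \cite{BV} proved convergence to plus or minus the Friendly Giant for data of small energy, and gave sufficient conditions to select the sign. Bowen, King and Witelski \cite{BKW} study strips and other planar domains through conserved quantities, formal asymptotics and numerics, and they include some sign-changing solutions. We know of no rigorous description of general sign-changing solutions in a tube.

\subsection*{Main results.}
Besides $\pm\Phi$, one more stationary solution of \eqref{eq:v} is relevant. It is the \emph{kink} $k(z,y)$, which is odd and increasing in $y$ and tends to $\pm\Phi(z)$ as $y\to\pm\infty$. It is constructed in Lemma \ref{lem:kink}.

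\begin{thm}\label{thm:main}
Let $u_0$ satisfy \eqref{eq:data} and $M_+>0$. Let $\rho$ be any function with $\rho(\tau)\to+\infty$ as $\tau\to+\infty$. Then the following assertions hold.

\noindent{\rm(i)} We have $\Gamma(\tau)-c_*\tau\to\ell(M_+)$ and, for every $R>0$,
\[
\lim_{\tau\to+\infty}\ \sup_{z\in D,\ y\ge c_*\tau-R}\big|v(z,y,\tau)-\varphi(z,y-c_*\tau-\ell(M_+))\big|=0 .
\]

\noindent{\rm(ii)} There is a function $\Psi$, equal either to $\Phi(z)$ or to $k(z,y-y_0)$ for some $y_0\in\RR$, such that for every $R>0$
\begin{equation}\label{eq:relerr}
\lim_{\tau\to+\infty}\ \sup_{z\in D,\ -R\le y\le c_*\tau-\rho(\tau)}\frac{|v(z,y,\tau)-\Psi(z,y)|}{\Phi(z)}=0 .
\end{equation}
If $M_-\ne0$, the supremum may be taken over $|y|\le c_*\tau-\rho(\tau)$.

\noindent{\rm(iii)} If $M_->0$, then $\Psi=\Phi$, and there is $T>0$ such that $u\ge0$ in $\Omega\times[T,\infty)$.

\noindent{\rm(iv)} If $M_-<0$, then $\Psi=k(z,y-y_0)$. Moreover, for every $r>0$ there is $T>0$ such that
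\[
(y-y_0)\,u(z,y,t)\ge0\qquad\text{whenever } z\in D,\ |y-y_0|\ge r,\ t\ge T .
\]
\end{thm}

By the symmetries $u\mapsto-u$ and $y\mapsto-y$, this covers every datum with $(M_+,M_-)\neq(0,0)$. Since $M_\pm$ are conserved, part (iii) has a converse:
\[
u(\cdot,t)\text{ is nonnegative and nontrivial for large }t\quad\Longleftrightarrow\quad M_+>0\ \text{ and }\ M_->0 .
\]
This criterion involves neither $m$ nor the size of the datum. For instance, an arbitrarily large negative datum is wiped out in finite time by two arbitrarily small positive bumps, if they are placed far enough on either side. The theorem also shows that none of the nodal profiles of the cross-section can be the limit, whatever the shape of $D$. For nonnegative data, \eqref{eq:relerr} contains the convergence in relative error of \cite{AGQ}, and enlarges its range to any diverging distance from the front.

The condition $(M_+,M_-)\ne(0,0)$ cannot be dropped. If $D$ is symmetric in $z_1$ and $u_0$ is odd in $z_1$, then $v$ stays odd, so it approaches neither $\pm\Phi$ nor a kink. Our second result describes the front for all data, including those with $M_+=0$.

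\begin{thm}\label{thm:speed}
There is $c_\sharp\in(0,c_*)$, depending only on $m$ and $D$, with the following property. Let $u_0$ satisfy \eqref{eq:data}, and let $j$ be the first index such that $M_j\ne0$; if there is none, set $j=\infty$ and $c_\infty=0$. Then
\[
\limsup_{\tau\to+\infty}\frac{\Gamma(\tau)}{\tau}\le\max\{c_j,c_\sharp\}.
\]
If $j<\infty$, then $\Gamma(\tau)-c_j\tau$ is bounded from below for $\tau\geq0$. If $c_j>c_\sharp$, it is also bounded from above. Finally, there are data with $j=\infty$ and $\liminf_{\tau\to+\infty}\Gamma(\tau)/\tau>0$.
\end{thm}

Thus the right front has speed $c_*$ if and only if $M_+\neq0$. Otherwise its speed is at most $\max\{c_2,c_\sharp\}<c_*$, and the only possible speeds above $c_\sharp$ are the finitely many $c_j>c_\sharp$. We do not compute $c_\sharp$ or $y_0$, and we do not decide which alternative occurs in (ii) when $M_-=0$.

The main difficulty is that \eqref{eq:v} degenerates both at $\partial\Omega$ and on the unknown nodal set. We therefore work with the Green potential of $v$, which solves the \emph{dual} PME; the use of potentials is classical, see \cite{Pierre,BHV}. For the dual equation we build a barrier in the spirit of Fife and McLeod \cite{FM}, and we combine it with the sliding method \cite{BN}. Sliding normally requires a strong maximum principle and a Hopf lemma. We replace both by the observation that harmonic perturbations of a potential grow exactly like $e^{\alpha\tau}$, even where the equation degenerates.

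\subsection*{Structure of the paper.}
Section \ref{sec:prelim} introduces the potential and the kink. In Section \ref{sec:front} we study the front when $M_+>0$. Section \ref{sec:behind}, the core of the paper, identifies the limit behind the front. In Section \ref{sec:rel} we upgrade this to convergence in relative error and prove Theorem \ref{thm:main}. Theorem \ref{thm:speed} is proved in Section \ref{sec:speed}, which only uses Section \ref{sec:prelim}.

\section{The potential and the kink}\label{sec:prelim}
We use the following standard facts on bounded weak solutions of arbitrary sign, see \cite{Vbook,DiB}. They exist and are unique. They obey the comparison principle, also in subdomains and against continuous weak sub- and supersolutions. For positive times they are continuous up to $\partial\Omega$, with a modulus that depends only on $m$, $D$, their bound and the distance to the initial time. Bounded supports remain bounded over finite time intervals.

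Comparing with solutions independent of $y$, and using the universal bound in $D$ \cite{V04}, we get
\begin{equation}\label{eq:FG}
|v|\le\Phi .
\end{equation}
From now on, all solutions of \eqref{eq:v} are understood to satisfy \eqref{eq:FG}. A sequence of solutions on a common open time interval then has a subsequence converging to a solution, locally uniformly up to $\partial\Omega$. We refer to this as \emph{compactness}. If the support of a solution is bounded to the right, testing the equation with $\psi_je^{\kappa_jy}$ shows that
\begin{equation}\label{eq:cons}
e^{-\alpha\tau}\int_\Omega v\,\psi_je^{\kappa_jy}\,dx\quad\text{does not depend on }\tau .
\end{equation}

\begin{lem}\label{lem:prop}
Let $v$ solve \eqref{eq:v}. Assume that $\Gamma(\tau_1)\le Y$, and that $|v|\le\vep$ on $\{y=Y\}$ for $\tau_1\le\tau\le\tau_1+T$. Then
\[
\Gamma(\tau_1+s)\le Y+1+m\alpha\,\vep^{m-1}e^{T}\qquad\text{for }0\le s\le T.
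\]
\end{lem}
\begin{proof}
Let $A=m\alpha\vep^{m-1}$, and define $\overline v\ge0$ by $m\alpha\,\overline v^{\,m-1}=Ae^s\big(Y+1+A(e^s-1)-y\big)_+$. This is the planar solution with linear pressure, written in the transformed variables, and $\overline v\ge\vep$ on $\{y=Y\}$. Compare it with $\pm v$ in $\{y>Y\}$.
\end{proof}

For $f\in L^\infty(\Omega)$, let $Gf$ be the bounded solution of $-\Delta Gf=f$ that vanishes in $\partial\Omega$. The operator $G$ preserves order, commutes with translations and reflections in $y$, and is bounded from $L^\infty(\Omega)$ to $C^{1,1/2}(\overline\Omega)$. Since $P$ is comparable to the distance to the boundary,
\begin{equation}\label{eq:Gconv}
f_n\to f\text{ boundedly and pointwise}\quad\Longrightarrow\quad \frac{Gf_n-Gf}{P}\to0\text{ uniformly on bounded sets}.
\end{equation}
The \emph{potential} of a solution $v$ of \eqref{eq:v} is $w:=\alpha Gv$. Since $\alpha G\Phi=P$, we have $|w|\le P$. Integrating \eqref{eq:v} in time and applying $G$ gives $\partial_\tau w=\alpha(w-v^m)$. Hence $\partial_\tau w$ and $\Delta w=-\alpha v$ are continuous, and
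\[
\LL w:=\partial_\tau w-\alpha w+\alpha\big(-\tfrac1\alpha\Delta w\big)^m=0 .
\]

\begin{lem}\label{lem:comp}
Let $Q$ be a relatively open subset of $\Omega\times(\tau_1,\tau_2]$. Let $w_1,w_2$ be bounded and continuous in $\overline Q$, with $\partial_\tau w_i$ and $\Delta w_i$ continuous in $Q$. If $\LL w_1\le\LL w_2$ in $Q$ and $w_1\le w_2$ in $\overline Q\setminus Q$, then $w_1\le w_2$ in $Q$.
\end{lem}
\begin{proof}
For small $\nu>0$, the harmonic function $H=\cos(\nu z_1)\cosh(\nu y)$ is positive in $\overline\Omega$ and diverges as $|y|\to\infty$. If the claim fails, then for small $\vep>0$ the function $e^{-\alpha\tau}(w_1-w_2)-\vep(H+\tau-\tau_1)$ has a positive maximum at a point of $Q$. At that point $\partial_\tau[e^{-\alpha\tau}(w_1-w_2)]\ge\vep$. Also $\Delta w_1\le\Delta w_2$ there, because a function with continuous positive Laplacian has no local maximum. These two inequalities give $\LL w_1>\LL w_2$, a contradiction.
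\end{proof}

\begin{lem}\label{lem:kink}
There is $K\in C^2(\overline\Omega)$, odd in $y$, with $|K|\le P$ and $-\Delta K=\alpha K^{1/m}$, such that:

\noindent{\rm(i)} $K/P\to\pm1$ and $K_y/P\to0$ as $y\to\pm\infty$, uniformly in $z\in D$;

\noindent{\rm(ii)} $K_y/P$ is bounded in $\Omega$, and has a positive lower bound on every bounded subset of $\Omega$.
\end{lem}
\begin{proof}
Define $K^{(0)}=P\,\mathrm{sign}\,y$ and $K^{(n+1)}=\alpha G\big((K^{(n)})^{1/m}\big)$. Each $K^{(n)}$ is odd and nondecreasing in $y$, and $|K^{(n)}|\le P$. On odd functions, $G$ acts as the Green operator of the half-tube $\{y>0\}$. Hence the sequence is nonnegative and nonincreasing there.

For small $\vep>0$, the function $f=\vep\psi_1\sin y$ satisfies $f\le P$ and $-\Delta f=(\lambda_1+1)f\le\alpha f^{1/m}$ in $D\times(0,\pi)$. By induction and the maximum principle, $K^{(n)}\ge f$ in this set. So the limit $K$ is a nontrivial solution.

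By Schauder estimates, $K$ has finite norm in $C^{2,1/m}(\overline\Omega)$. As $L\to+\infty$, the translates $K(z,y+L)$ converge locally in $C^2(\overline\Omega)$ to a nontrivial nonnegative solution independent of $y$, that is, to $P$. Since $K-P$ and $K_y$ vanish in $\partial\Omega$, we obtain (i) and the upper bound in (ii). Finally, $K(z,y+s)-K(z,y)$ is nonnegative and superharmonic for $s>0$, and therefore so is $K_y$. As $K_y\not\equiv0$, the strong maximum principle and Hopf's lemma give the lower bound.
\end{proof}

The kink is $k:=K^{1/m}$, and its potential is $K$. We write $K_L(z,y):=K(z,y-L)$ and $k_L:=K_L^{1/m}$. Both are \emph{decreasing} in $L$.

\section{Convergence to the wave near the front}\label{sec:front}
The moment $M_+$ is the difference of the weighted masses of the two phases. We show that the smaller of these masses tends to zero, adapting the cancellation mechanism known for the Cauchy problem \cite{KV}. The front of the corresponding phase then falls behind.

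\begin{prop}\label{prop:front}
If $M_+>0$, then Theorem \ref{thm:main}{\rm(i)} holds. Moreover, for every $R>0$ we have $v\geq0$ in $\{y\ge c_*\tau-R\}$ for all large $\tau$.
\end{prop}
\begin{proof}
Let $h=\psi_1e^{\kappa_1y}$, let $u^\pm\geq0$ be the positive and negative parts of $u$, and let $\tilde v(z,y,\tau)=v(z,y+c_*\tau,\tau)$. Since $\kappa_1c_*=\alpha$,
\[
\MM_\pm(t):=\int_\Omega u^\pm(x,t)\,h\,dx=\int_\Omega\tilde v^\pm(x,\ln t)\,h\,dx,\qquad \MM_+(t)-\MM_-(t)=M_+ .
\]

\noindent\emph{Step 1: Majorants.} Given $t_1,\vep>0$, there are admissible data $f_\pm\ge u^\pm(\cdot,t_1)$ with $\int f_\pm h\le\MM_\pm(t_1)+\vep$. Indeed, $(u^\pm(\cdot,t_1)/\Phi)^m$ is bounded and continuous in $\Omega$, with bounded support. We approximate it from above by smooth compactly supported functions $\zeta_\pm$, and take $f_\pm=\Phi\zeta_\pm^{1/m}$. Let $U_\pm$ solve the PME with datum $f_\pm$ at time $t_1$. Then
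\begin{equation}\label{eq:sandwich}
-U_-\le u\le U_+\qquad\text{for }t\ge t_1 .
\end{equation}
Since $\int U_\pm h$ is conserved and $\vep$ is arbitrary, $\MM_\pm$ are nonincreasing. Call $\MM_\pm^\infty$ their limits.

Theorem \ref{thm:known} applies to $U_\pm$, because a delay in $t$ does not affect its conclusions. In particular $\Gamma(\tau)\le c_*\tau+C$ for large $\tau$. By dominated convergence, every locally uniform limit $f$ of $\tilde v(\cdot,\tau_n)$, with $\tau_n\to+\infty$, satisfies $\int f^\pm h=\MM_\pm^\infty$.

\noindent\emph{Step 2: $\MM_-^\infty=0$.} Otherwise both $\MM_\pm^\infty$ are positive. Take $\tau_n=\ln t_n$ and $f$ as above. The functions $u_n(z,y,t)=t_n^\alpha u(z,y+c_*\tau_n,t_nt)$ solve the PME, and satisfy
\[
u_n(\cdot,1)=\tilde v(\cdot,\tau_n)\to f,\qquad \int_\Omega u_n^\pm(\cdot,t)\,h=\MM_\pm(t_nt).
\]
Let $U_{n,\pm}$ be the solutions with data $u_n^\pm(\cdot,1)$ at time $1$. Then $u_n^\pm\le U_{n,\pm}$, and at each point one of $u_n^+$, $u_n^-$ vanishes. Therefore, for fixed $t>1$,
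\begin{equation}\label{eq:overlap}
\int_\Omega\min\{U_{n,+},U_{n,-}\}(\cdot,t)\,h\le\sum_\pm\int_\Omega(U_{n,\pm}-u_n^\pm)(\cdot,t)\,h=\sum_\pm\big(\MM_\pm(t_n)-\MM_\pm(t_nt)\big)\to0 .
\end{equation}
On the other hand, $f$ takes both signs. So there are two fixed admissible data lying below $u_n^+(\cdot,1)$ and $u_n^-(\cdot,1)$, respectively, for all large $n$. By Theorem \ref{thm:known}, the two solutions they generate are positive on a common ball at some time $t$. This contradicts \eqref{eq:overlap}.

\noindent\emph{Step 3: Conclusion.} Given $\vep>0$, choose $t_1$ with $\MM_-(t_1)\le\vep$. Then $\int f_-h\le2\vep$ and $\int f_+h\le M_++2\vep$. By \eqref{eq:sandwich} and Theorem \ref{thm:known}, $v\geq0$ in $\{y\ge c_*\tau+\ell(2\vep)+1\}$ for large $\tau$. Since $\ell(2\vep)\to-\infty$ as $\vep\to0$, the last assertion of the proposition follows.

In the same way, letting $\vep\to0$, we get $\limsup(\Gamma(\tau)-c_*\tau)\le\ell(M_+)$, and $f\le\varphi(z,y-\ell(M_+))$ for every limit $f$. Both sides of the last inequality have integral $M_+$ against $h$, so they coincide. This proves the convergence to the wave, which in turn gives $\liminf(\Gamma(\tau)-c_*\tau)\ge\ell(M_+)$.
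\end{proof}

\section{Convergence behind the front}\label{sec:behind}
So far we know that $v$ is close to $\Phi$ only in a window that travels with the front. Further back it could be as low as $-\Phi$. We first show that the region won by the positive phase is never lost.

\subsection*{Construction of a subsolution.}
Fix $\theta\in(0,1)$ with $m\theta^m>1$, and put $\delta=(1-\theta)/4$. Fix $\mu>0$ so small that
\begin{equation}\label{eq:mu}
\mu^2\|\Phi\|_\infty^{m-1}\le\alpha(1-\theta),\qquad \gamma:=c_*\mu\le\alpha(m\theta^m-1).
\end{equation}
By Lemma \ref{lem:kink}, there are $R_0,\sigma>0$ such that
\[
|k|\ge(\theta+2\delta)\Phi\ \text{ for }|y|\ge R_0,\qquad K_y\ge\sigma P\ \text{ for }|y|\le R_0 .
\]
Given a number $R_*$, to be chosen later, we set
\[
\Lambda:=\frac{\alpha+\gamma}{\gamma\sigma},\qquad Y(\tau):=c_*\tau-R_*,\qquad E(y,\tau):=\delta e^{\mu(y-Y(\tau))}.
\]

\begin{lem}\label{lem:FM}
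Let $w$ be the potential of a solution, with $w\ge(1-\delta)P$ on $\{y=Y(\tau)\}$ for all $\tau\ge\tau_1$. Let $L\in\RR$ and $q\in[0,\delta]$ satisfy
\[
p:=q+e^{\mu(L+1+R_0-Y(\tau_1))}\le 1/\Lambda .
\]
If $w\ge K_L-(q+E)P$ for $\tau=\tau_1$ and $y\le Y(\tau_1)$, then
\[
w\ge K_{L+\Lambda p}-\big(qe^{-\gamma(\tau-\tau_1)}+E\big)P\qquad\text{for }\tau\ge\tau_1,\ y\le Y(\tau).
\]
\end{lem}
\begin{proof}
Let $s=\tau-\tau_1$ and
\[
\underline w:=K_{g}-\beta P,\qquad g:=L+\Lambda p(1-e^{-\gamma s})\in[L,L+1],\qquad \beta:=qe^{-\gamma s}+E .
\]
For $y\le Y(\tau)$ we have $0<\beta\le2\delta$, $\partial_\tau\beta=-\gamma\beta$ and $0\le\beta_{yy}\le\mu^2\beta$. With $\Theta:=k_g/\Phi$, we compute
\[
-\tfrac1\alpha\Delta\underline w=\Phi\,(\Theta-\tilde\beta),\qquad \tilde\beta:=\beta-\tfrac1\alpha\beta_{yy}\Phi^{m-1}\in[\theta\beta,\beta],
\]
where we used \eqref{eq:mu}. Consequently,
\[
\LL\underline w=-g'K_y(z,y-g)+P\Big[(\alpha+\gamma)\beta-\alpha\big(\Theta^m-(\Theta-\tilde\beta)^m\big)\Big].
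\]
If $|y-g|\ge R_0$, the interval $[\Theta-\tilde\beta,\Theta]$ does not meet $(-\theta,\theta)$. Then $\Theta^m-(\Theta-\tilde\beta)^m\ge m\theta^{m-1}\tilde\beta\ge m\theta^m\beta$, and the bracket is nonpositive by \eqref{eq:mu}. If $|y-g|\le R_0$, then $\beta\le pe^{-\gamma s}$. The bracket is then at most $(\alpha+\gamma)pe^{-\gamma s}$, while $g'K_y\ge(\alpha+\gamma)pe^{-\gamma s}P$. In both cases $\LL\underline w\le0$.

We have $\underline w\le w$ at $\tau=\tau_1$ and in $\partial\Omega$. On $\{y=Y(\tau)\}$ we have $\underline w\le(1-\delta)P\le w$. Lemma \ref{lem:comp} gives $w\ge\underline w$, and $K_g\ge K_{L+\Lambda p}$.
\end{proof}

\subsection*{Identification of the limit.}
\begin{prop}\label{prop:behind}
Let $M_+>0$. There is a function $S$, equal either to $P$ or to $K_{y_0}$ for some $y_0\in\RR$, such that $v(\cdot,\tau)\to S^{1/m}$ locally uniformly in $\overline\Omega$. Moreover, if $y_n\to+\infty$ and $c_*\tau_n-y_n\to+\infty$, then $v(z,y+y_n,\tau+\tau_n)\to\Phi(z)$ locally uniformly in $\overline\Omega\times\RR$.
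\end{prop}
\begin{proof}
\emph{Step 1: A kink from below.} Let $q_0=\min\{\delta,1/(2\Lambda)\}$, and choose $R_1>0$ such that
\[
K(\cdot,-R_1)\le-(1-q_0)P,\qquad e^{\mu(1+R_0-R_1)}\le1/(2\Lambda).
\]
By \eqref{eq:Gconv}, we can fix $R_*$ so that the potential of $\varphi(z,y-\ell(M_+))$ is at least $(1-q_0/2)P$ for $y\le-R_*$. By Proposition \ref{prop:front} and \eqref{eq:Gconv}, there is $\tau_1$ such that
\begin{equation}\label{eq:window}
w\ge(1-q_0)P\qquad\text{for }Y(\tau)-2R_1\le y\le Y(\tau),\ \tau\ge\tau_1 .
\end{equation}
Take $L=Y(\tau_1)-R_1$. Then $w(\cdot,\tau_1)\ge K_L-q_0P$ for $y\le Y(\tau_1)$. For $y\ge L-R_1$ this follows from \eqref{eq:window}, and for $y\le L-R_1$ from $w\ge-P$. Lemma \ref{lem:FM} yields, with $L_1=L+1$,
\begin{equation}\label{eq:below}
w\ge K_{L_1}-\big(q_0e^{-\gamma(\tau-\tau_1)}+E\big)P\qquad\text{for }\tau\ge\tau_1,\ y\le Y(\tau).
\end{equation}
The last assertion of the proposition follows. Indeed, by \eqref{eq:below}, any limit of those translates has potential at least $P$, hence equal to $P$.

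\noindent\emph{Step 2: Stability.} Let $\omega$ be the set of locally uniform limits of $w(\cdot,\tau_n)$ with $\tau_n\to+\infty$. By compactness and \eqref{eq:Gconv}, these limits are also uniform on bounded sets after division by $P$. We claim that, for $0\le q\le q_0/2$,
\begin{equation}\label{eq:stab}
f\ge K_L-qP\ \text{ for \emph{some} }f\in\omega\quad\Longrightarrow\quad f\ge K_{L+\Lambda q}\ \text{ for \emph{every} }f\in\omega .
\end{equation}
Let $w(\cdot,\tau_n)\to f\ge K_L-qP$, and let $\vep\in(0,q_0/2)$. Choose $R$ such that $K_L\le-(1-\vep)P$ for $y\le-R$, and $K_{L_1}\ge(1-\vep/2)P$ for $y\ge R$. For large $n$,
\[
w\ge K_L-(q+\vep+E)P\qquad\text{for }\tau=\tau_n,\ y\le Y(\tau_n).
\]
This holds for $y\le-R$ because $w\ge-P$, for $|y|\le R$ by convergence, and for $y\ge R$ by \eqref{eq:below}. We apply Lemma \ref{lem:FM} from time $\tau_n$, with $q+\vep$ in place of $q$. The corresponding numbers $p_n$ tend to $q+\vep<1/\Lambda$. So every element of $\omega$ lies above $K_{L+\Lambda p_n}$. Letting $n\to\infty$ and $\vep\to0$ proves \eqref{eq:stab}.

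\noindent\emph{Step 3: Sliding.} Define
\[
y_0:=\inf\{L:\ f\ge K_L\text{ for every }f\in\omega\}.
\]
By \eqref{eq:below}, $y_0\le L_1$. If $y_0=-\infty$, then $\omega=\{P\}$. Otherwise we translate so that $y_0=0$, and we claim that $\omega=\{K\}$. In either case the proposition follows from compactness, since a potential determines its density.

Assume by contradiction that $f\in\omega$ and $f\not\equiv K$. By compactness, there is a solution defined for all times whose potential $\hat w$ satisfies $\hat w(\cdot,0)=f$ and $\hat w(\cdot,\tau)\in\omega$ for all $\tau$. In particular $\hat w\ge K$.

Pick a ball $B'\Subset\Omega$ with $f>K$ in $\overline{B'}$. Let $\chi>0$ be a first Dirichlet eigenfunction of $B'$, so small that $K+\chi\le f$. Since $s\mapsto s^m$ is Lipschitz on bounded sets, $\LL(K+e^{-A\tau}\chi)\le0$ in $B'\times(0,\infty)$ for $A$ large. By Lemma \ref{lem:comp},
\begin{equation}\label{eq:ball}
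\hat w\ge K+e^{-A\tau}\chi\qquad\text{in }B'\times[0,\infty).
\end{equation}

\noindent\emph{Step 4: A growing harmonic perturbation.} Take a ball $B\Subset B'$. By Lemma \ref{lem:kink}(ii), there is a nontrivial $\zeta\in C_c^\infty(B)$, $\zeta\ge0$, such that $k-k_\vep\ge\vep\zeta$ in $\Omega$ for all $\vep\in(0,1]$. Let $b:=\alpha G\zeta$. Then $b$ is harmonic outside $\overline B$, and
\begin{equation}\label{eq:b}
K_\vep+\vep b\le K\qquad\text{in }\Omega .
\end{equation}
By Hopf's lemma, $b/P$ has a positive lower bound on bounded sets. We now choose $R$, $T>0$ and $\vep\in(0,1]$, in this order, such that
\begin{align}
&K_y\le P/(4\Lambda)&&\text{for }|y|\ge R-1,\label{eq:c1}\\
&e^{\alpha T}b\ge2\|K_y/P\|_\infty\,P&&\text{for }|y|\le R,\label{eq:c2}\\
&\vep e^{\alpha T}b\le e^{-AT}\chi&&\text{in }\overline B,\quad\text{and }\ \vep\le\Lambda q_0.\label{eq:c3}
\end{align}
The function $\underline w:=K_\vep+\vep e^{\alpha\tau}b$ is an exact solution of $\LL\underline w=0$ outside $\overline B$, and it vanishes in $\partial\Omega$. It lies below $\hat w$ at $\tau=0$ by \eqref{eq:b}, and in $\overline B\times[0,T]$ by \eqref{eq:ball} and \eqref{eq:c3}. Lemma \ref{lem:comp} gives $\hat w\ge\underline w$ in $\Omega\times[0,T]$. Using \eqref{eq:c2} for $|y|\le R$ and \eqref{eq:c1} for $|y|\ge R$, we obtain
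\[
\hat w(\cdot,T)\ge K_\vep+\vep e^{\alpha T}b\ge K_{-\vep}-\frac{\vep}{2\Lambda}P\qquad\text{in }\Omega .
\]
Since $\hat w(\cdot,T)\in\omega$, \eqref{eq:stab} shows that every element of $\omega$ lies above $K_{-\vep/2}$. This contradicts $y_0=0$.
\end{proof}

\section{Convergence in relative error and proof of Theorem \ref{thm:main}}\label{sec:rel}
Uniform convergence does not exclude a thin layer of the wrong sign along $\partial\Omega$. The next lemma removes it, by means of a barrier whose zero set moves to the wall in finite time.

\begin{lem}\label{lem:wall}
Let $r>0$. Let $S\in C^2(\overline\Omega)$ vanish in $\partial\Omega$, with $|S|/P$ bounded away from zero in $D\times[-r,r]$. If solutions $v_n$ of \eqref{eq:v} converge to $S^{1/m}$ uniformly in $\overline D\times[-r,r]\times[-1,0]$, then
\[
\lim_{n\to\infty}\ \sup_{z\in D}\left|\frac{v_n^m(z,0,0)}{S(z,0)}-1\right|=0 .
\]
\end{lem}
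\begin{proof}
Let $\iota\in\{1,-1\}$ be the sign of $S$ in $D\times[-r,r]$, and fix $\vep\in(0,1/2)$. It suffices to show that $v_n^m\ge S-2\vep|S|$ at $y=\tau=0$ for large $n$. The opposite bound follows by applying this to $-v_n$ and $-S$.

\noindent\emph{Step 1: A subsolution.} Near the origin, define $F$ by separation of variables in
\[
F'=1-\iota\vep+F^{1/m},\qquad F(0)=0 .
\]
For small $\eta>0$ we have $|F'-(1-\iota\vep)|\le\vep/2$ in $[-3\eta,\eta]$. In this interval $F'$ and $F^{1/m}$ are absolutely continuous, and
\[
F''=(F^{1/m})'=\tfrac1m|F|^{1/m-1}F'\ge a_1\eta^{1/m-1},
\]
with $a_1>0$ independent of $\eta$. In the layer $\mathcal N=\{x\in\Omega:|y|<r,\ |S|<\eta\}$, and for $-1\le\tau\le0$, set
\[
X:=S-\eta\Big(\frac{y^2}{r^2}-\tau\Big)\in[-3\eta,\eta],\qquad\underline v:=F(X)^{1/m}.
\]
The gradient of $S$ does not vanish in $\partial D\times[-r,r]$. So, for small $\eta$, we have $|\nabla X|^2\ge a_2>0$ and $|\Delta X|\le C$ in $\mathcal N$, with constants independent of $\eta$. Hence, if $\eta$ is small enough,
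\[
\Delta\underline v^m+\alpha\underline v-\partial_\tau\underline v=F''(X)\big(|\nabla X|^2-\eta\big)+F'(X)\Delta X+\alpha\underline v\ge0 .
\]
As $\nabla X\neq0$, all the terms are integrable and the identity holds in the weak sense. Thus $\underline v$ is a subsolution in $\mathcal N\times(-1,0]$.

\noindent\emph{Step 2: Comparison.} In $\partial\Omega$ we have $X\le0$, so $\underline v\le0=v_n$. We check that $F(X)<S$ on the closure of the rest of the parabolic boundary.

Where $S=\iota\eta$, we have $F(X)\le F(\iota\eta)<\iota\eta$, because $F'<1$ if $\iota=1$ and $F'>1$ if $\iota=-1$. Where $|y|=r$ or $\tau=-1$, we have $F(X)\le F(S-\eta)$. If $\iota=1$, then $F(S-\eta)\le0\le S$, and one of the two inequalities is strict. If $\iota=-1$, then $F(S-\eta)\le S-\eta<S$.

By uniform convergence, $\underline v\le v_n$ on the whole parabolic boundary for large $n$, and hence also inside. At $y=\tau=0$ this gives $v_n^m\ge F(S)\ge S-2\vep|S|$ where $|S|<\eta$. Where $|S|\ge\eta$, the same bound follows from the uniform convergence.
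\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is contained in Proposition \ref{prop:front}. Let $S$ be given by Proposition \ref{prop:behind}, and set $\Psi=S^{1/m}$. Fix $R>0$ and $r\in(0,1)$. When $S=K_{y_0}$, we may assume $R>|y_0|+1$. When $S=P$, all conditions involving $y_0$ are to be omitted.

\noindent\emph{Step 1: Away from the nodal section.} Consider sequences with
\[
\tau_n\to+\infty,\qquad y_n\ge-R,\qquad c_*\tau_n-y_n\to+\infty,\qquad |y_n-y_0|\ge r .
\]
We claim that
\begin{equation}\label{eq:seq}
\sup_{z\in D}\left|\frac{v^m(z,y_n,\tau_n)}{S(z,y_n)}-1\right|\to0 .
\end{equation}
We may assume that $y_n$ has a limit $\bar y\le+\infty$. Set $\bar S=P$ if $\bar y=+\infty$, and $\bar S(z,y)=S(z,y+\bar y)$ otherwise. By Proposition \ref{prop:behind}, $v(z,y+y_n,\tau+\tau_n)\to\bar S^{1/m}$ locally uniformly. By Lemma \ref{lem:kink}, $|\bar S|/P$ is bounded away from zero for $|y|\le r/2$, and $S(z,y_n)/\bar S(z,0)\to1$ uniformly in $z$. Now \eqref{eq:seq} follows from Lemma \ref{lem:wall}.

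\noindent\emph{Step 2: The sign.} For all large $\tau$,
\begin{equation}\label{eq:sign}
v\,S\ge0\qquad\text{in }\{y\ge-R,\ |y-y_0|\ge r\}.
\end{equation}
Otherwise this fails at points $(z_n,y_n,\tau_n)$ with $\tau_n\to+\infty$. The last assertion of Proposition \ref{prop:front} forces $c_*\tau_n-y_n\to+\infty$, and this contradicts \eqref{eq:seq}.

\noindent\emph{Step 3: Near the nodal section.} Let $S=K_{y_0}$. By \eqref{eq:sign}, there is $t_1$ such that $u\le0$ on $\{y=y_0-r\}$ for $t\ge t_1$. In the half-tube $\{y\geq y_0-r\}$ we compare $u$ with the solution
\[
(t-t_2)^{-\alpha}k(z,y-y_0+2r).
\]
In this set $k(z,y-y_0+2r)\ge k(z,r)$, which is larger than a positive multiple of $\Phi$. So the comparison function exceeds $t_1^{-\alpha}\Phi\ge u$ at $t=t_1$, provided $t_2<t_1$ is close to $t_1$. We deduce that
\[
v^m\le2K(z,3r)\le CrP\qquad\text{for }|y-y_0|\le r\text{ and large }\tau,
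\]
with $C$ independent of $r$. The symmetric argument gives $v^m\ge-CrP$, and also $|S|\le CrP$ in this region.

Together with \eqref{eq:seq}, and since $r$ is arbitrary, this shows that $|v^m-S|/P\to0$ uniformly for $-R\le y\le c_*\tau-\rho(\tau)$. Since $|v-\Psi|/\Phi\le2(|v^m-S|/P)^{1/m}$, we obtain \eqref{eq:relerr}.

\noindent\emph{Step 4: The other end.} If $M_->0$, everything proved so far applies to $v(z,-y,\tau)$. So both $S(z,y)$ and $S(z,-y)$ are nondecreasing in $y$, which forces $S=P$. If $M_-<0$, it applies to $-v(z,-y,\tau)$. So $-S(z,-y)$ is either $P$ or a translate of $K$, which excludes $S=P$. In both cases, we combine \eqref{eq:relerr} and \eqref{eq:sign} with their reflected versions. This gives the last assertion of (ii), together with (iii) and (iv).
\end{proof}

\section{Proof of Theorem \ref{thm:speed}}\label{sec:speed}
Let $\ZZ$ be the class of solutions $\hat v$ of \eqref{eq:v}, defined for $\tau\ge0$, such that
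\[
\hat v(\cdot,0)=0\ \text{ for }y>0,\qquad \int_\Omega\hat v(\cdot,0)\,\psi_ie^{\kappa_iy}\,dx=0\ \text{ for all }i\ge1 .
\]
We denote by $\hat w$ and $\hat\Gamma$ the potential and the front of $\hat v$. The coefficient of $\psi_i$ in $\hat w(\cdot,y,\tau)$ is
\[
\frac{\alpha}{2\kappa_i}\int_\Omega e^{-\kappa_i|y-y'|}\,\hat v(z',y',\tau)\,\psi_i(z')\,dz'dy' .
\]
Hence, by \eqref{eq:cons},
\begin{equation}\label{eq:ahead}
\hat w(z,y,\tau)=0\qquad\text{for }y\ge\hat\Gamma(\tau),\ \hat v\in\ZZ .
\end{equation}
Define
\[
\Sigma(T):=\sup\big\{\max\{\hat\Gamma(\tau),0\}:\ \hat v\in\ZZ,\ 0\le\tau\le T\big\}.
\]
This function is nondecreasing, and it is finite by Lemma \ref{lem:prop}. If $\hat v\in\ZZ$, then $\hat v(z,y+\Sigma(T),\tau+T)\in\ZZ$ by \eqref{eq:cons}. So $\Sigma$ is subadditive, and we may define
\[
c_\sharp:=\lim_{T\to+\infty}\frac{\Sigma(T)}{T}.
\]

\begin{lem}\label{lem:gap}
We have $0<c_\sharp<c_*$. Moreover, there is $\hat v\in\ZZ$ with bounded initial support and $\liminf_{\tau\to+\infty}\hat\Gamma(\tau)/\tau>0$.
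\end{lem}
\begin{proof}
\emph{Step 1: A slow supersolution.} Take $A$ with $P\le A\psi_1$. For $\nu>\kappa_1$, let
\[
\overline w:=A\psi_1e^{-\nu(y-c\tau)},\qquad c:=\frac1\nu\Big[\alpha+\alpha^{1-m}(\nu^2-\lambda_1)^m(A\|\psi_1\|_\infty)^{m-1}\Big].
\]
In $\{y\ge c\tau\}$ we have $\overline w\le A\|\psi_1\|_\infty$, and therefore
\[
\LL\overline w=(c\nu-\alpha)\overline w-\alpha^{1-m}(\nu^2-\lambda_1)^m\overline w^{\,m}\ge0 .
\]
Since $m>1$, we have $c=\alpha/\nu+o(\nu-\kappa_1)$ as $\nu\to\kappa_1$. We can thus fix $\nu$ such that $c<c_*$. By \eqref{eq:ahead} at $\tau=0$ and Lemma \ref{lem:comp}, $|\hat w|\le\overline w$ in $\{y\ge c\tau\}$ for every $\hat v\in\ZZ$. It follows by compactness that
\begin{equation}\label{eq:small}
\sup\{|\hat v(z,y,\tau)|:\ \hat v\in\ZZ,\ z\in D,\ \tau\ge1,\ y\ge c\tau+R\}\to0\qquad\text{as }R\to+\infty,
\end{equation}
because any limit of translates centered at such points has zero potential.

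\noindent\emph{Step 2: The upper bound.} Let $T=2/c$, and take $\vep>0$ with $m\alpha\vep^{m-1}e^T\le1$. Choose $R\ge\Sigma(1)$ such that the supremum in \eqref{eq:small} is at most $\vep$. Set $Y_n=R+c(1+(n+1)T)$, so that $Y_{n+1}=Y_n+2$ and $\hat\Gamma(1)\le Y_0$. If $\hat\Gamma(1+nT)\le Y_n$, then Lemma \ref{lem:prop} gives $\hat\Gamma\le Y_{n+1}$ in $[1+nT,1+(n+1)T]$. By induction, $\hat\Gamma(\tau)\le c\tau+C$ uniformly in $\ZZ$. Hence $c_\sharp\le c<c_*$.

\noindent\emph{Step 3: The lower bound.} Take a ball $B_r(x_0)\Subset\Omega\cap\{y<0\}$, and let $\chi=(r^2-|x-x_0|^2)_+^2$. For small $\vep>0$, the solution with datum $-\frac\vep\alpha\Delta\chi$ at $\tau=0$ belongs to $\ZZ$, and its initial potential is $\vep\chi$. So $\hat w\geq0$, by Lemma \ref{lem:comp}. Inside the moving ball where $\underline w:=\vep\chi(z,y-c'\tau)$ is positive,
\[
\vep^{-1}\LL\underline w=-c'\chi_y-\alpha\chi+(\vep/\alpha)^{m-1}(-\Delta\chi)^m .
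\]
Near the boundary of the ball $\Delta\chi$ has a positive lower bound, and in the rest of the ball $\chi$ has one. So $\LL\underline w\le0$ if we choose first $\vep$ and then $c'>0$ small. Lemma \ref{lem:comp} gives $\hat w>0$ in the moving ball. By \eqref{eq:ahead}, $\hat\Gamma(\tau)\ge c'\tau-C$, and in particular $c_\sharp\ge c'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
The last assertion follows from Lemma \ref{lem:gap}. If $j<\infty$, then \eqref{eq:FG} and the conservation of $M_j$ give
\[
|M_j|e^{\alpha\tau}=\Big|\int_\Omega v\,\psi_je^{\kappa_jy}\,dx\Big|\le Ce^{\kappa_j\Gamma(\tau)},
\]
which is the lower bound. For the upper bounds, fix $T>0$. We claim that there is $A>0$ such that, for all $\tau\ge0$,
\begin{equation}\label{eq:step}
Y\ge\max\{\Gamma(\tau),\,c_j\tau+A\}\quad\Longrightarrow\quad\Gamma\le Y+\Sigma(T)+2\ \text{ in }[\tau,\tau+T].
\end{equation}
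If not, the conclusion fails along sequences $\tau_n\ge0$ and $Y_n\ge\Gamma(\tau_n)$ with $Y_n-c_j\tau_n\to+\infty$. By compactness, we may assume that $v_n(z,y,\tau):=v(z,y+Y_n,\tau+\tau_n)$ converges to a solution $\hat v$, which vanishes for $y>0$ at $\tau=0$. We have
\[
\int_\Omega v_n(\cdot,0)\,\psi_ie^{\kappa_iy}\,dx=M_i\,e^{\alpha\tau_n-\kappa_iY_n}.
\]
This is zero for $i<j$. For $i\ge j$ it is bounded in absolute value by $|M_i|e^{-\kappa_j(Y_n-c_j\tau_n)}$, which tends to zero. By dominated convergence, $\hat v\in\ZZ$. Hence $v_n\to0$ uniformly on $\{y=\Sigma(T)\}$ for $0\le\tau\le T$. For large $n$, Lemma \ref{lem:prop} then gives the conclusion of \eqref{eq:step}, a contradiction.

Let $\bar c=\max\{c_j,(\Sigma(T)+2)/T\}$. Applying \eqref{eq:step} inductively, with $\tau=nT$ and $Y=\max\{\Gamma(0),A\}+\bar c\,nT$, we obtain
\[
\Gamma(\tau)\le\bar c\,\tau+C\qquad\text{for all }\tau\ge0 .
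\]
Letting $T\to+\infty$ proves the bound on $\limsup\Gamma(\tau)/\tau$. If $c_j>c_\sharp$, we can fix $T$ such that $\bar c=c_j$, and then $\Gamma(\tau)-c_j\tau$ is bounded from above.
\end{proof}

\end{document}
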